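\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\NN}{\mathbb{N}}
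\newcommand{\sph}{\mathbb{S}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\PR}{\operatorname{Pr}^{\textup{L}}}
\newcommand{\wPR}{\widehat{\operatorname{Pr}}{}^{\textup{L}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\FunL}{\operatorname{Fun}^{\textup{L}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\RMod}{\operatorname{RMod}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\id}{\textup{id}}
\newcommand{\Deform}{\textup{Deform}}
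\newcommand{\eone}{\mathbf{E}_1}
\newcommand{\etwo}{\mathbf{E}_2}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title[Deformations along arbitrary ring maps]{Hochschild cohomology and deformations of stable $\infty$-categories with $t$-structures along arbitrary ring maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Since the work of Gerstenhaber \cite{Ger}, Hochschild cohomology has been expected to control the deformations of algebras and of linear categories. Lowen and Van den Bergh \cite{LV} confirmed this for abelian categories. For a stable $\infty$-category $\EE$ over a field $k$, Lurie \cite[X, Section 5.3]{DAG} attached to each deformation over an Artin $\etwo$-algebra $R$ a map of $\etwo$-algebras from the Koszul dual $\DD_2(R)$ to the Hochschild complex $\HH^\bullet(\EE/k)$. In general not every such map comes from a deformation (cf.\ \cite{KL}).

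Iwanari \cite{I1} discovered that $t$-structures remove this defect. Call a presentable stable $\infty$-category {\it complete} if it is equipped with an accessible $t$-structure which is left and right complete. He proved that the complete deformations of a complete $\EE$ form a formal moduli problem, and that
\begin{equation}
\label{iwanari}
\Deform_{\EE}(R)\simeq \Map_{\Alg_2(\Mod_k)}(\DD_2(R),\HH^\bullet(\EE/k))
\end{equation}
for every augmented Artin $\etwo$-algebra $R$ over $k$. The underlying Koszul duality is studied further in \cite{I2}, and it is extended in \cite{I3} to almost Artin algebras over $k$ and to $(\infty,n)$-categories. Deformations of bounded $t$-structures are treated by another method in \cite{GLSV}. Moore \cite{Mo} allows Artin bases of mixed characteristic, and works with the formal moduli problem which approximates the deformation functor without $t$-structures.

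The deformation problem makes sense for {\it any} map $f:R\to A$ of connective $\etwo$-rings. Given a complete $A$-linear $\EE$, let $\Deform_\EE(f)$ be the space of complete $R$-linear $\DDD$ together with an equivalence $A\otimes_R\DDD\simeq\EE$. In this paper we determine exactly for which $f$ this space is described by Hochschild cohomology.

In this generality one has to allow coefficients. The functor $\HH^\bullet(\EE/A;-)$, defined on $\etwo$-$A$-modules, is lax $\etwo$-monoidal. So is the functor $\DD_2(f)$ corepresented by the Hochschild homology of $A$ over $R$. We regard both as $\etwo$-algebras in a functor category $\VVV_A$ (see Section~\ref{Pre}). There is a comparison map
\[
P_f:\Deform_\EE(f)\longrightarrow \Map_{\Alg_2(\VVV_A)}\big(\DD_2(f),\HH^\bullet(\EE/A;-)\big).
\]
A deformation is called {\it $f$-adic} if it is a limit of $R$-linear categories obtained from $A$-linear ones by restriction of scalars. Put $\II=\fib(f)$, and consider three conditions on $f$:
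\begin{itemize}
\item[(N)] The kernel $J$ of the multiplication $\pi_0A\otimes_{\pi_0R}\pi_0A\to\pi_0A$ is nilpotent.
\item[(D)] The map of $R$-modules $\II^{\otimes n}\to R\to\pi_0R$ is null for some $n$.
\item[(O)] $\Hom_{\pi_0R}(\pi_0A,N)\neq0$ for every nonzero $\pi_0R$-module $N$.
\end{itemize}
Condition (D) is a form of Mathew's descendability \cite{Ma}, and (O) is Olivier's condition from \cite{RG}. Our main result is the following (see Theorem~\ref{mainthm}).

\begin{Theorem}
\label{intro1}
Let $f:R\to A$ be an arbitrary map of connective $\etwo$-rings.
\begin{enumerate}
\item The map $P_f$ is an equivalence for every $\EE$ if and only if $f$ satisfies \textup{(N)}, \textup{(D)} and \textup{(O)}.
\item The restriction of $P_f$ to the space $\Deform^\wedge_\EE(f)$ of $f$-adic deformations is an equivalence for every $\EE$ if and only if $f$ satisfies \textup{(N)}.
\end{enumerate}
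\end{Theorem}

No base field, augmentation or finiteness condition is assumed. Part (1) applies to all nilpotent thickenings. It also applies to maps which are far from surjective, such as finite purely inseparable field extensions and the Frobenius of an $F$-finite Noetherian ring. Part (2) applies to every map which is surjective on $\pi_0$, whatever its kernel. When that kernel is finitely generated, a deformation is $f$-adic exactly when it satisfies Nakayama's lemma (Proposition~\ref{nakayama}).

Over a regular ring the coefficients can be dropped (see Theorem~\ref{regular}):

\begin{Theorem}
\label{intro2}
Suppose that $f$ satisfies \textup{(N)}, that $A$ is an ordinary regular Noetherian ring, and that each $\pi_n(A\otimes_RA)$ is a finitely generated left $A$-module. Then
\[
\Deform^\wedge_\EE(f)\simeq\Map_{\Alg_2(\SP)_{A/}}\big(\HH^\bullet(A/R),\HH^\bullet(\EE/\sph)\big),
\]
where $\sph$ is the sphere spectrum.
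\end{Theorem}

This contains \eqref{iwanari}. It also classifies the $p$-adic lifts of $\EE$ to the Witt vectors and to the sphere spectrum. The other half of Iwanari's theorem, the Schlessinger condition, holds without any nilpotence (see Theorem~\ref{milnor}):

\begin{Theorem}
\label{intro3}
Let $\Lin(R)$ be the $\infty$-category of complete $R$-linear categories. If $R_0\to R_{01}\leftarrow R_1$ are maps of connective $\etwo$-rings and the first is surjective on $\pi_0$, then
\[
\Lin(R_0\times_{R_{01}}R_1)\simeq\Lin(R_0)\times_{\Lin(R_{01})}\Lin(R_1).
\]
\end{Theorem}

An obstruction theory for arbitrary square-zero extensions follows (Theorem~\ref{obstruction}). For modules in place of categories, Theorem~\ref{intro3} is Lurie's form of Milnor patching \cite[Section 16.2]{SAG}; see \cite{Ba} for the corresponding obstruction theory.

The proof of Theorem~\ref{intro1} has two steps. First, $f$-adic categories are the same as modules over the monoidal $\infty$-category $\HHH$ of $A$-bimodules over $R$. This is a Morita argument of a kind familiar from \cite{BFN} and \cite{Ga}, and its right adjoint appears in the Artin case in \cite{I2}. Second, a map out of $\DD_2(f)$ is an action of the part of $\HHH$ which is built from the diagonal. When $J$ is nilpotent, that part contains all truncated objects, and left completeness supplies the rest. The idea that $\HHH$ is the left completion of the Koszul dual side is Iwanari's. The role of (N) recalls Grothendieck's observation that descent data along a map with nilpotent diagonal are the same as stratifications. We prove that the three conditions are necessary by constructing explicit test categories.

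Section~\ref{Pre} sets up complete categories and Hochschild cohomology with coefficients. Section~\ref{dualsec} carries out the two steps and proves their converses. The main results are proved in Section~\ref{mainsec}.

\section{Preliminaries}
\label{Pre}

{\it Notation and Terminology.}
Our references for higher algebra are \cite{HA} and \cite{SAG}. We enlarge the universe when needed. Results of \cite{HA} on presentable monoidal $\infty$-categories are applied to $\PR$ through the $\infty$-category of cocomplete $\infty$-categories, which is presentable in the next universe \cite[4.8.4.2]{HA}.
\begin{itemize}
\item $\PR$: the symmetric monoidal $\infty$-category of presentable $\infty$-categories, not necessarily stable. Its analogue in the next universe is $\wPR$.
\item $\FunL$, $\Fun_\AAA$, $\Fun_{\AAA|\AAA}$: the $\infty$-categories of colimit-preserving functors, $\AAA$-module functors and $\AAA$-bimodule functors. We put $\End(\CCC)=\FunL(\CCC,\CCC)$.
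\item $\Alg_n(\CCC)$: the $\infty$-category of $\mathbf{E}_n$-algebras in $\CCC$. We write $\Map_{\AAA/}$ for mapping spaces in $\Alg_1(\PR)_{\AAA/}$.
\item $\Map$, $\HOM$, $\Hom$: mapping spaces, mapping spectra, and groups of homomorphisms of ordinary modules.
\item $\CCC^\kappa$: the full subcategory of $\kappa$-compact objects.
\item $\EE^{\le0}$: the connective part of a $t$-structure. We write $\pi_n=H^{-n}$ and $\tau_{\le n}=\tau^{\ge-n}$.
\end{itemize}

\subsection{Generalities on $t$-structures}
A {\it prestable} $\infty$-category $\CCC$ is a full subcategory of a stable one which is closed under finite colimits and extensions. Equivalently, $\CCC$ is pointed and has finite colimits, $\Sigma$ is fully faithful, and the cofiber of every map $Y\to\Sigma Z$ is a suspension \cite[C.1.2]{SAG}. Let $\CCC^-$ be the stable $\infty$-category obtained by inverting $\Sigma$; fibers and mapping spectra are formed there. An object is {\it $n$-connective} if it lies in $\Sigma^n\CCC$. Right exact functors preserve this property.

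Left and right completeness are meant as in \cite[1.2.1]{HA}: the category coincides with its left and right completions. If $\EE$ is complete, then $\EE\simeq\SP\otimes\EE^{\le0}$. Thus $\EE\mapsto\EE^{\le0}$ identifies complete categories with the presentable prestable $\CCC$ such that $\CCC\simeq\lim_n\tau_{\le n}\CCC$ (see \cite[C.1.2]{SAG}, \cite[VIII, 4.6]{DAG}). Right $t$-exact colimit-preserving functors, in any number of variables, correspond to colimit-preserving functors between the connective parts. {\it From now on, a complete category means its connective part.} In a complete category, an object which is $n$-connective for all $n$ is zero.

We call a tower $(X_n)_{n\ge0}$ in a prestable $\infty$-category {\it Cauchy} if $\cofib(X_{n+1}\to X_n)$ is $n$-connective for all $n$. We call a cone $(X\to X_n)_n$ {\it convergent} if $\cofib(X\to X_n)$ is $n$-connective for all $n$. Right exact functors preserve both notions.

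\begin{Lemma}
\label{cauchy}
\begin{enumerate}
\item A presentable prestable $\CCC$ is complete if and only if the forgetful functor from convergent cones to Cauchy towers is an equivalence. In that case convergent cones are limit cones in $\CCC^-$.
\item Complete categories are closed under small limits in $\PR$, and under $\FunL(\mathcal{X},-)$ for $\mathcal{X}\in\PR$. In these constructions connectivity is tested componentwise and objectwise, respectively.
\end{enumerate}
\end{Lemma}

\Proof
(1) Let $\CCC$ be complete. For a Cauchy tower, $\tau_{\le m}X_n$ is independent of $n\ge m+2$. These values define an object of $\lim_m\tau_{\le m}\CCC=\CCC$, which is a limit of the tower. A cone is convergent exactly when it is this limit cone. The same applies to all suspensions of the tower.

Conversely, suppose that the forgetful functor is an equivalence. Constant cones are convergent, so full faithfulness shows that convergent cones are limit cones. In particular $X\simeq\lim\tau_{\le n}X$. A tower with $X_n\simeq\tau_{\le n}X_{n+1}$ is Cauchy, and it is the Postnikov tower of the vertex of its convergent cone.

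(2) In a limit formed in $\PR$, colimits are computed componentwise. The functor $\Sigma^n$ is fully faithful, and its image consists of the objects with $n$-connective components. Hence prestability and the criterion in (1) pass to the limit. They pass to $\Fun(\mathcal{X},\CCC)$ in the same way. The subcategory $\FunL(\mathcal{X},\CCC)$ is defined by the vanishing of the right exact functors $F\mapsto\cofib(\colim F(Y_\alpha)\to F(\colim Y_\alpha))$. It is therefore closed under finite colimits, extensions, desuspension and limits of Cauchy towers.
\QED

\begin{Lemma}
\label{extension}
Let $\CCC$ be the connective part of a $t$-structure. Let $\CCC_0$ be the intersection of $\CCC$ with a stable subcategory of $\CCC^-$ which contains all truncated objects. Let $\BBB$ be complete. Then restriction from $\CCC^m$ to $\CCC_0^m$ is an equivalence on the $\infty$-categories of functors to $\BBB$ which are right exact in each variable.
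\end{Lemma}

\Proof
For such a functor $F$ on $\CCC_0^m$, put
\[
\widehat F(X_1,\dots,X_m)=\lim_nF(\tau_{\le n}X_1,\dots,\tau_{\le n}X_m).
\]
This is the limit of a Cauchy tower. If $X\to Y\to Z$ is a cofiber sequence, then $\cofib(\tau_{\le n}X\to\tau_{\le n}Y)\to\tau_{\le n}Z$ has $n$-connective cofiber. Hence, with the other variables fixed, the cofiber of $\cofib(\widehat FX\to\widehat FY)\to\widehat FZ$ is $(n-1)$-connective for all $n$. So $\widehat F$ is right exact in each variable.

The cone from $F(X_1,\dots,X_m)$ to the above tower is convergent if all $X_i$ lie in $\CCC_0$. It is convergent for all $X_i\in\CCC$ if $F$ is defined and right exact in each variable on $\CCC^m$. Thus $F\mapsto\widehat F$ is inverse to restriction.
\QED

\begin{Remark}
\label{monoidalrem}
By the end formula for spaces of natural transformations, the space of monoidal functors $\CCC\to\BBB$ is a limit, natural in $\CCC$, of products of the spaces of functors $\CCC^m\to\BBB$ ($m\ge0$). The same holds for right exact, or colimit-preserving, monoidal functors if one uses the functors having that property in each variable. Statements such as Lemma~\ref{extension} therefore imply their analogues for monoidal functors.
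\end{Remark}

\subsection{Linear categories}
\label{linsec}
Throughout, $f:R\to A$ is a map of connective $\etwo$-rings. We write $\RRR=\LMod_R^{\le0}$ and $\AAA=\LMod_A^{\le0}$ for the monoidal $\infty$-categories of connective modules. Let $\Lin(R)\subset\LMod_\RRR(\PR)$ be the full subcategory of complete modules. (Right modules are used in \cite{I1}. The conventions are exchanged by reflecting the $\etwo$-structure.)

The unit generates $\RRR$ under colimits. Consequently, a left adjoint or a colimit-preserving right adjoint of an $\RRR$-module functor is again a module functor: its (op)lax structure map is an equivalence at the unit, and both sides preserve colimits. The same holds for bimodules.

Let $f_*$ be the right adjoint of the monoidal functor $f^*:\RRR\to\AAA$, and write $A$ also for the algebra $f_*\uni$ in $\RRR$. By \cite[4.8.4, 4.8.5.8]{HA}, the right $\RRR$-module $\AAA\simeq\LMod_A(\RRR)$ is dualizable, with dual $\AAA^\vee=\RMod_A(\RRR)$, and for $\DDD\in\LMod_\RRR(\PR)$ we have
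\[
\DDD_A:=\AAA\otimes_\RRR\DDD\simeq\LMod_A(\DDD)\simeq\Fun_\RRR(\AAA^\vee,\DDD).
\]
The last term is a totalization of categories of the form $\FunL(-,\DDD)$, so it is complete if $\DDD$ is. We denote the free and forgetful functors again by $f^*:\DDD\rightleftarrows\DDD_A:f_*$. Both commute with $R$-linear functors. The functor $f_*$ is conservative and preserves limits and colimits, so it detects connectivity. For $N\in\AAA$ we have $f_*(N\otimes f^*X)\simeq f_*N\otimes X$.

\begin{Definition}
For $\EE\in\Lin(A)$ we put
\[
\Deform_\EE(f)=\Lin(R)^\simeq\times_{\Lin(A)^\simeq}\{\EE\}.
\]
An object of $\Lin(R)$ is {\it $f$-adic} if it is the limit of a small diagram in $\Lin(R)$ each of whose terms is obtained from an object of $\Lin(A)$ by restriction of scalars. The $f$-adic deformations form a union of components $\Deform_\EE^\wedge(f)\subset\Deform_\EE(f)$.
\end{Definition}

\subsection{Hochschild cohomology with coefficients}
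For a map $u:\AAA\to\BBB$ in $\Alg_1(\PR)$, the centralizer $\mathfrak{Z}(u)$ is the universal algebra $\NNN$ with a map $\NNN\otimes\AAA\to\BBB$ under $\AAA$. Its underlying $\infty$-category is $\Fun_{\AAA|\AAA}(\AAA,\BBB)$, and its unit is $u$. The center $\ZZZ=\mathfrak{Z}(\id_\AAA)$ is $\etwo$-monoidal, and $\AAA$ is a left $\ZZZ$-module in $\Alg_1(\PR)$. See \cite[5.3.1]{HA} for these facts. One may think of $\ZZZ$ as the $\infty$-category of connective $\etwo$-$A$-modules (cf.\ \cite{Fr}). If $\BBB$ is complete, so is $\mathfrak{Z}(u)$.

For a stable $\KKK$, let $\KKK^\sharp$ be the $\infty$-category of exact functors from $\KKK$ to spectra of the next universe. It is the Ind-completion of $\KKK^{op}$ in that universe, and we write $y:\KKK^{op}\to\KKK^\sharp$ for the Yoneda embedding. For a complete $\CCC$ put $\CCC^\sharp=(\CCC^-)^\sharp$. A functor which is right exact in each variable induces a functor which preserves colimits in each variable. This assignment is contravariant and fully faithful on natural transformations. In particular, $\sharp$ carries algebras and modules to algebras and modules in $\wPR$.

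We set $\VVV_A=\ZZZ^\sharp$. Its $\etwo$-monoidal structure is Day convolution, so $\Alg_2(\VVV_A)$ is the $\infty$-category of exact lax $\etwo$-monoidal functors from $\ZZZ^-$ to spectra.

\begin{Lemma}
\label{adjunction}
The functor $\Alg_2(\VVV_A)\to\Alg_1(\wPR)_{\AAA^\sharp/}$ given by $D\mapsto\LMod_D(\AAA^\sharp)$ has a right adjoint $E$. If $u:\AAA\to\BBB$ is a map in $\Alg_1(\PR)$ with $\BBB$ complete, then
\[
E(u^\sharp)(M)\simeq\HOM_{\mathfrak{Z}(u)}(u,u\circ M)\qquad(M\in\ZZZ^-).
\]
\end{Lemma}

\Proof
Write $\VVV=\VVV_A$. Since $\LMod_D(\AAA^\sharp)\simeq\LMod_D(\VVV)\otimes_\VVV\AAA^\sharp$, the functor is the composite
\[
\Alg_2(\VVV)\longrightarrow\Alg_1(\RMod_\VVV(\wPR))\simeq\RMod_\VVV(\Alg_1(\wPR))\xrightarrow{\ \otimes_\VVV\AAA^\sharp\ }\Alg_1(\wPR)_{\AAA^\sharp/}.
\]
By \cite[4.8.5.11, 4.8.5.16]{HA}, the first functor has a right adjoint, which takes the $\VVV$-valued endomorphism object of the unit. The centralizer $\mathfrak{Z}(v)$ is by definition the morphism object from $\AAA^\sharp$ to $v$ for the action of $\Alg_1(\wPR)$ on $\Alg_1(\wPR)_{\AAA^\sharp/}$. The tensor-hom adjunction therefore shows that $v\mapsto\mathfrak{Z}(v)$ is right adjoint to the last functor. Hence $E$ exists, and
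\begin{equation}
\label{univ}
\HOM_\VVV(V,E(v))\simeq\HOM_{\mathfrak{Z}(v)}(v\circ(V\otimes-),v)\qquad(V\in\VVV).
\end{equation}
The functor $\mathfrak{Z}(u)^{op}\to\mathfrak{Z}(u^\sharp)$ is the totalization of the fully faithful functors $\FunL(\AAA^{\otimes n},\BBB)^{op}\to\FunL((\AAA^\sharp)^{\otimes n},\BBB^\sharp)$, so it is fully faithful. Now take $V=y(M)$ in \eqref{univ}.
\QED

\begin{Definition}
Let $\EE\in\Lin(A)$, with action $u:\AAA\to\End(\EE)$. We define $\HH^\bullet(\EE/A;-)=E(u^\sharp)\in\Alg_2(\VVV_A)$. Since $\mathfrak{Z}(u)\simeq\Fun_\AAA(\EE,\EE)$, we have
\[
\HH^\bullet(\EE/A;M)=\HOM_{\Fun_\AAA(\EE,\EE)}(\id,M\otimes-).
\]
The value at the unit is the usual Hochschild complex $\HH^\bullet(\EE/A)$. We write $\HH^n=\pi_{-n}\HH^\bullet$.
\end{Definition}

\subsection{The Koszul dual of a ring map}
Let $\HHH$ be the monoidal $\infty$-category of endofunctors of the right $\RRR$-module $\AAA$. It is the $\infty$-category of $A$-bimodules in $\RRR$, with the tensor product over $A$. Left multiplication defines a monoidal functor $\iota:\AAA\to\HHH$.

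Evaluation at the unit is a functor $\HHH\to\AAA$ which is conservative, preserves limits and colimits, and is left inverse to $\iota$. Hence $\HHH\simeq\LMod_B^{\le0}$ for a connective $\eone$-ring $B$ with underlying spectrum $A\otimes_RA$, and $\iota$ is restriction along a ring map $B\to A$. On $\pi_0$ this map is the multiplication
\[
S:=\pi_0A\otimes_{\pi_0R}\pi_0A\longrightarrow S/J=\pi_0A.
\]
The left adjoint $L=A\otimes_B-$ of $\iota$ is an $\AAA$-bimodule functor by Section~\ref{linsec}. Thus $L\iota$ is an object of $\ZZZ$. Its underlying module is the Hochschild homology $A\otimes_BA$.

\begin{Definition}
The {\it Koszul dual} of $f$ is $\DD_2(f)=E(\iota^\sharp)\in\Alg_2(\VVV_A)$.
\end{Definition}

By Lemma~\ref{adjunction} and adjunction, $\DD_2(f)(M)\simeq\HOM_\ZZZ(L\iota,M)$. In other words, $\DD_2(f)\simeq y(L\iota)$.

For $\DDD\in\Lin(R)$, the action of $\AAA$ on $\DDD_A=\AAA\otimes_\RRR\DDD$ extends to $\HHH$. We define $P_f$ as the resulting composite
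\[
\Deform_\EE(f)\longrightarrow\Map_{\AAA/}(\HHH,\End(\EE))\longrightarrow\Map_{\Alg_2(\VVV_A)}\big(\DD_2(f),\HH^\bullet(\EE/A;-)\big),
\]
where the second map applies $\sharp$ and $E$.

\section{Koszul duality and descent}
\label{dualsec}

\subsection{}
We first compare $\Lin(R)$ with the $\infty$-category $\Lin(\HHH)$ of complete left $\HHH$-modules.

\begin{Proposition}
\label{morita}
The functor $\Phi:\Lin(R)\to\Lin(\HHH)$, $\DDD\mapsto\DDD_A$, has a fully faithful right adjoint $\Psi$, whose essential image consists of the $f$-adic categories. In particular,
\[
\Deform^\wedge_\EE(f)\simeq\Map_{\AAA/}(\HHH,\End(\EE)).
\]
\end{Proposition}

\Proof
Consider first all modules in $\PR$. The functor $\Phi\simeq\Fun_\RRR(\AAA^\vee,-)$ has the left adjoint $\AAA^\vee\otimes_\HHH-$ and the right adjoint $\Psi=\Fun_\HHH(\AAA,-)$. The unit of the first adjunction is induced by the equivalence $\HHH\simeq\AAA\otimes_\RRR\AAA^\vee$. So the left adjoint is fully faithful, and therefore the right adjoint is too.

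Now $\Psi(\EE)$ is the totalization of $\FunL(\HHH^{\otimes\bullet}\otimes\AAA,\EE)$. On each term $\RRR$ acts through right multiplication on $\AAA$, and this action extends to $\AAA$. Thus $\Psi(\EE)$ is complete and $f$-adic when $\EE$ is complete. Conversely, $\Map_{\Lin(R)}(\CCC,\EE')\simeq\Map_{\Lin(A)}(\CCC_A,\EE')$ for $\EE'\in\Lin(A)$. Hence every $f$-adic category is local with respect to the maps inverted by $\Phi$, and so lies in the image of $\Psi$.
\QED

We say that $\DDD\in\Lin(R)$ {\it satisfies Nakayama's lemma} if $X\in\DDD$ is $1$-connective whenever $A\otimes X$ is. The same then holds for $n$-connectivity, by induction.

\begin{Lemma}
\label{adicprop}
An $f$-adic category $\DDD$ satisfies Nakayama's lemma, and $\lim_n\HOM(X,\II^{\otimes n}\otimes Y)\simeq0$ for all $X,Y\in\DDD$.
\end{Lemma}

\Proof
Both properties pass to limits, so we may assume that $\RRR$ acts through $f^*$. The map $f^*(\uni\to A)$ has a retraction. Hence $X$ is a retract of $A\otimes X$, and the transition maps of the tower are null.
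\QED

\begin{Remark}
\label{thick}
If $M$ is an $A$-module, then $M\to A\otimes M$ has a retraction, so $\II\otimes M\to M$ is null. It follows that, for $M$ in the thick subcategory of $\LMod_R$ generated by $A$-modules, some map $\II^{\otimes n}\otimes M\to M$ is null. Thus (D) holds if this subcategory contains $R$ or $\pi_0R$.
\end{Remark}

\begin{Proposition}
\label{nakayama}
Suppose either that \textup{(D)} holds, or that $\pi_0f$ is surjective with finitely generated kernel. Then $\DDD\in\Lin(R)$ is $f$-adic if and only if it satisfies Nakayama's lemma.
\end{Proposition}

\Proof
Let $\TTT\subset\RRR^-$ be the thick subcategory generated by $f_*\AAA$. We claim that there are $x_1,\dots,x_r\in\ker\pi_0f$ such that $\TTT$ contains every discrete module over $\pi_0R/(x_1,\dots,x_r)$. In the second case, take generators of the kernel. In the first case take $r=0$, and let $N$ be discrete. The map $N\to\pi_0R\otimes N$ has a retraction, so (D) shows that $\II^{\otimes n}\otimes N\to N$ is null. Hence $N$ is a retract of the cofiber, which is an iterated extension of the objects $A\otimes\II^{\otimes j}\otimes N\in\TTT$. This proves the claim.

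Write $Y/x$ for the cofiber of $x$ acting on $Y$, and put $K=R/x_1\otimes\cdots\otimes R/x_r$. By the Tor spectral sequence, each $\pi_nK$ is killed by a power of $(x_1,\dots,x_r)$. So $\tau_{\le n}K\in\TTT$ for all $n$.

Let $\DDD$ satisfy Nakayama's lemma. We must show that the unit $F:\DDD\to\DDD'=\Psi\Phi(\DDD)$ is an equivalence. Its base change $F_A$ is an equivalence, and so $F$ reflects connectivity. Let $\GGG\subset\DDD^-$ consist of those $Y$ for which $\HOM(X,Y)\to\HOM(FX,FY)$ is an equivalence for all $X$. Then $\GGG$ is thick and closed under limits of Cauchy towers. Since $F$ is fully faithful on $\GGG$ and reflects connectivity, the image $\GGG'=F(\GGG)$ has the same closure properties.

By adjunction, $\GGG$ contains $f_*\DDD_A$. Hence $\GGG'$ contains $f_*\DDD'_A$. It follows that $N\otimes Y\in\GGG$ and $N\otimes Y'\in\GGG'$ for all $N\in\TTT$, $Y\in\DDD$ and $Y'\in\DDD'$. Passing to the limit over the Postnikov tower of $K$, we obtain $K\otimes Y\in\GGG$ and $K\otimes Y'\in\GGG'$.

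Let $x$ be one of the $x_i$, and let $X$ be an object of $\DDD$ or $\DDD'$. The telescope $X[x^{-1}]$ is killed by $f^*$, so it vanishes by Nakayama's lemma, which holds in $\DDD'$ by Lemma~\ref{adicprop}. In both categories we therefore have
\[
\HOM(X,Y)\simeq\lim_n\HOM(X,Y/x^n)\quad\text{and}\quad\Sigma Y\simeq\colim_nY/x^n.
\]
By the first formula, $Y/x\in\GGG$ implies $Y\in\GGG$. Removing the factors of $K$ one at a time, we see that $F$ is fully faithful. Its image $\GGG'\cap\DDD'$ is then closed under colimits, extensions and desuspension. By the second formula, the image contains $Y'$ if it contains $Y'/x$. Hence $F$ is essentially surjective. The converse is Lemma~\ref{adicprop}.
\QED

\begin{Proposition}
\label{descent}
Every object of $\Lin(R)$ is $f$-adic if and only if \textup{(D)} and \textup{(O)} hold.
\end{Proposition}

\Proof
Assume (D) and (O). Let $X\in\DDD$ be such that $A\otimes X$ is $1$-connective, and let $N$ be the discrete $\pi_0R$-module of endomorphisms of $\pi_0X$. Then
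\[
\Hom_{\pi_0R}(\pi_0A,N)\simeq\Map(A\otimes X,\pi_0X)\simeq0.
\]
By (O) we get $N=0$, so $\pi_0X=0$. Thus $\DDD$ is $f$-adic by Proposition~\ref{nakayama}.

Conversely, assume that every object is $f$-adic. Then base change is conservative by Proposition~\ref{morita}. To prove (O) we use a tilt in the sense of \cite{HRS}. Let $\DDD\subset\RRR$ be generated by $A$ and $\Sigma R$ under colimits and extensions. It is the connective part of an accessible $t$-structure on $\LMod_R$ \cite[1.4.4.11]{HA}, which is complete because $\Sigma\RRR\subset\DDD\subset\RRR$. Being closed under colimits, $\DDD$ is an $\RRR$-submodule and contains $f_*\AAA$. So $\DDD_A=\RRR_A$, and hence $\DDD=\RRR$. If $N$ is discrete and $\Hom_{\pi_0R}(\pi_0A,N)=0$, then $\Map(M,N)$ is contractible for all $M\in\DDD$. Taking $M=R$ gives $N=0$.

To prove (D) we use the opposite of $\LMod_R$. It is a left $\RRR$-module by $M\cdot Q=[M,Q]$, where $[M,-]$ is right adjoint to $-\otimes M$. Let $R^*$ be the Brown--Comenetz dual of $R$, so that $\pi_{-i}\HOM_R(W,R^*)=\Hom(\pi_iW,\mathbb{Q}/\mathbb{Z})$. Choose an uncountable regular $\kappa$ with $A\in\RRR^\kappa$. Choose an infinite cardinal $\lambda=\lambda^\kappa$ which bounds the cardinalities of $\pi_0R$ and of $\pi_*R^*$.

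Let $\QQQ\subset\LMod_R^{op}$ consist of those $Q$ with $\pi_iQ=0$ for $i>0$ and $|\pi_iQ|\le\lambda$ for all $i$. It is essentially small and closed under $\kappa$-small colimits, hence stable under the action of $\RRR^\kappa$. So $\Ind_\kappa(\QQQ)$ is an $\RRR$-module in $\PR$. Moreover, $\QQQ$ is the connective part of a $t$-structure on $\QQQ^-$. Taking $\kappa$-filtered colimits of truncation sequences extends it to a $t$-structure on $\Ind_\kappa(\QQQ^-)$ with connective part $\Ind_\kappa(\QQQ)$. The left completion $\DDD=\lim_n\tau_{\le n}\Ind_\kappa(\QQQ)$ is therefore an object of $\Lin(R)$. The functor $\QQQ\to\DDD$ is right exact and $\RRR^\kappa$-linear. It is fully faithful, because Postnikov towers converge in $\QQQ$.

Apply Lemma~\ref{adicprop} to the objects $X=R^*$ and $Y=\pi_0R$ of $\DDD$. It says that $\HOM_R(W,R^*)\simeq0$ for $W=\colim_n[\II^{\otimes n},\pi_0R]\in\LMod_R$. Hence $W\simeq0$. The class of $R\to\pi_0R$ thus vanishes at a finite stage of the colimit, which is (D).
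\QED

\subsection{}
We next relate actions of $\HHH$ to Hochschild cohomology. Let $\KKK\subset\HHH^-$ be the smallest stable subcategory which contains $\iota(\AAA)$. It is a monoidal subcategory. Let $u:\AAA\to\BBB$ be a map in $\Alg_1(\PR)$ with $\BBB$ complete. We write $\Map^{\textup{ex}}_{\AAA/}(\KKK,\BBB^-)$ for the space of exact monoidal functors under $\AAA^-$.

\begin{Proposition}
\label{koszul}
For every $f$ there is an equivalence
\[
\Map^{\textup{ex}}_{\AAA/}(\KKK,\BBB^-)\simeq\Map_{\Alg_2(\VVV_A)}(\DD_2(f),E(u^\sharp)).
\]
It identifies the map from $\Map_{\AAA/}(\HHH,\BBB)$ induced by $E$ with restriction to $\KKK$.
\end{Proposition}

\Proof
Put $D=\DD_2(f)$, and consider the counit $\epsilon:\LMod_D(\AAA^\sharp)\to\HHH^\sharp$ of Lemma~\ref{adjunction}. Let $e:\iota^\sharp(D\otimes-)\to\iota^\sharp$ correspond to the identity of $D$ under \eqref{univ}. The functor $\epsilon$ sends the free module on $x$ to $\iota^\sharp x$. It sends the map of free modules given by $\alpha:x\to D\otimes x'$ to $e\circ\iota^\sharp(\alpha)$. Under $D\simeq y(L\iota)$, the transformation $e$ corresponds to the unit $\iota\to\iota L\iota$. Thus, for $x=y(N)$ and $x'=y(M)$ with $M,N\in\AAA^-$, the map induced by $\epsilon$ on mapping spectra is the adjunction equivalence
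\[
\HOM_\AAA(L\iota M,N)\simeq\HOM_\HHH(\iota M,\iota N).
\]
These free modules are compact generators, and their images $y(\iota M)$ are compact. Hence $\epsilon$ is fully faithful with image $\KKK^\sharp$.

By adjunction, the right-hand side of the statement is now the space of monoidal colimit-preserving functors $\KKK^\sharp\to\BBB^\sharp$ under $\AAA^\sharp$. These correspond to exact monoidal functors $\KKK^{op}\to\BBB^\sharp$ under $(\AAA^-)^{op}$. Such a functor sends the generators of $\KKK^{op}$ into the stable subcategory $y(\BBB^-)$, so it factors through that subcategory. The last assertion follows because $\epsilon$ is the counit.
\QED

\begin{Proposition}
\label{devissage}
If \textup{(N)} holds, then restriction $\Map_{\AAA/}(\HHH,\BBB)\to\Map^{\textup{ex}}_{\AAA/}(\KKK,\BBB^-)$ is an equivalence.
\end{Proposition}

\Proof
Let $J^c=0$. An $n$-truncated $h\in\HHH$ is an iterated extension of the objects
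\begin{equation}
\label{layers}
\Sigma^m(J^i\pi_mh/J^{i+1}\pi_mh)\in\iota(\AAA)\qquad(0\le m\le n,\ 0\le i<c).
\end{equation}
In particular, $\KKK$ contains all truncated objects.

Let $F:\KKK\to\BBB^-$ be an exact functor with $F\iota\simeq u$. By \eqref{layers} it sends the truncated objects of $\HHH$ into $\BBB$. By Lemma~\ref{extension} and its proof, $\widehat F(h)=\lim_nF(\tau_{\le n}h)$ is an exact functor $\HHH^-\to\BBB^-$ which sends $\HHH$ into $\BBB$. The natural map $F\to\widehat F|_\KKK$ is an equivalence on $\iota(\AAA)$, since $\iota$ commutes with truncations and $u$ preserves convergent cones. So it is an equivalence on $\KKK$, and $F$ sends $\KKK\cap\HHH$ into $\BBB$.

Thus $\Map^{\textup{ex}}_{\AAA/}(\KKK,\BBB^-)$ is the space of right exact monoidal functors $\KKK\cap\HHH\to\BBB$ under $\AAA$. By Lemma~\ref{extension} and Remark~\ref{monoidalrem}, it is also the space of right exact monoidal functors $F:\HHH\to\BBB$ under $\AAA$.

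It remains to show that such an $F$ preserves coproducts. For a small family $(h_s)$, put $\Gamma(h_s)=\cofib(\bigoplus F(h_s)\to F(\bigoplus h_s))$. This is a right exact functor of the family. It vanishes on families in $\iota(\AAA)$, because $\iota$ and $u$ preserve coproducts. By \eqref{layers} it vanishes on families of $n$-truncated objects. Hence $\Gamma(h_s)\simeq\Gamma(\tau_{>n}h_s)$ is $n$-connective for every $n$, and so it is zero.
\QED

\begin{Proposition}
\label{converse}
Suppose that $\Map_{\AAA/}(\HHH,\End(\EE))\to\Map^{\textup{ex}}_{\AAA/}(\KKK,\End(\EE)^-)$ is an equivalence for every $\EE\in\Lin(A)$. Then \textup{(N)} holds.
\end{Proposition}

\Proof
Let $\KKK_0\subset\HHH$ be the closure of $\iota(\AAA)$ under finite colimits and extensions. It is monoidal, and $\KKK_0^-=\KKK$. By a {\it $\KKK_0$-module} we mean a complete category with an action of $\KKK_0$ by colimit-preserving functors, which is right exact in the $\KKK_0$-variable and restricts to an $A$-linear structure. The hypothesis says that the space of complete $\HHH$-modules is equivalent, by restriction, to the space of $\KKK_0$-modules.

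{\it Step 1.} Let $\EE\in\Lin(\HHH)$, and let $z$ be a $\KKK_0$-linear endomorphism of $\id_\EE$. We claim that
\begin{equation}
\label{central}
h\cdot z_X\simeq z_{h\cdot X}\qquad(h\in\HHH,\ X\in\EE).
\end{equation}
If $z$ is invertible, it defines an element of $\pi_2$ of the space of $\KKK_0$-modules. By hypothesis it lifts to an $\HHH$-linear automorphism of the identity, and \eqref{central} follows. In general, let $\sph[\varepsilon]=\sph\oplus\sph\varepsilon$ be the trivial square-zero extension, and apply the invertible case to $1+z\varepsilon$ on $\Mod_{\sph[\varepsilon]}(\EE)$. On the free module $X\oplus X\varepsilon$ this automorphism is a triangular matrix with off-diagonal entry $z_X$. The claim follows.

{\it Step 2.} Let $\EE$ be the $\infty$-category of right exact functors $G:\KKK_0\to\SP^{\le0}$ such that $G\iota$ preserves colimits. We may also view its objects as exact functors $\KKK\to\SP$.

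To see that $\EE$ is presentable, choose a regular $\kappa$ such that $\iota(\AAA^\kappa)$ consists of $\kappa$-compact $B$-modules. Let $\KKK'$ be the small stable subcategory generated by $\iota(\AAA^\kappa)$. Then $\Ind_\kappa(\KKK')$ is a stable subcategory of $\LMod_B$ containing $\iota(\AAA)$, so it contains $\KKK$. The left Kan extension of an exact functor from $\KKK'$ to $\KKK$ is therefore exact, and its composite with $\iota$ preserves $\kappa$-filtered colimits. It follows that restriction and left Kan extension are inverse equivalences between $\EE$ and
\[
\Fun^{\textup{ex}}(\KKK',\SP)\times_{\Fun(\AAA^\kappa,\SP)}\FunL(\AAA,\SP^{\le0}),
\]
which is a fiber product in $\PR$. The argument of Lemma~\ref{cauchy}(2) shows that $\EE$ is complete. An object $G$ is $n$-connective exactly when $G(\uni)$ is.

Let $\KKK_0$ act by $(h\cdot G)(x)=G(x\otimes h)$. For $h\in\KKK_0$, the functors $M\mapsto G(\iota M\otimes h)$ and $M\mapsto G(h\otimes\iota M)$ preserve colimits: this holds for $h\in\iota(\AAA)$, and it is stable under finite colimits and extensions. So $\EE$ is a $\KKK_0$-module, and by hypothesis the action extends to $\HHH$. Put
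\[
\widetilde G(h)=(h\cdot G)(\uni)\qquad(h\in\HHH).
\]
This preserves colimits in $h$ and in $G$, and $\widetilde G|_{\KKK_0}\simeq G$ naturally in $G$. In particular $\widetilde G(h)\simeq\widetilde G(B)\otimes_Bh$.

{\it Step 3.} We show that $J^n=J^{n+1}$ for some $n$. Suppose not, and choose $j_i\in J^i\setminus J^{i+1}$ for each $i\in\NN$. Let $\JJ=\fib(B\to A)$, a connective $B$-bimodule, and let $B_n=\cofib(\JJ^{\otimes_Bn}\to B)$. Then $\pi_0B_n=S/J^n$. For $x\in\iota(\AAA)$ the map $\JJ\otimes_Bx\to x$ is null. Hence the tower $\pi_*(\JJ^{\otimes_Bn}\otimes_Bx)$ is pro-zero for every $x\in\KKK_0$. Writing $(-)^{(\NN)}$ for a countable direct sum of copies, we deduce that
\[
x^{(\NN)}\simeq\lim_n\big(B_n^{(\NN)}\otimes_Bx\big)\qquad(x\in\KKK_0).
\]
The compatible elements $(j_i)_i\in(S/J^n)^{(\NN)}$ lift to $\pi_0\lim_nB_n^{(\NN)}$ by the Milnor sequence. A lift defines a map $\xi:U\to U^{(\NN)}$ in $\EE$, where $U$ is the underlying spectrum functor. On the object $S/J^n\in\KKK_0$, the map $\xi$ is $s\mapsto(j_is)_i$.

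Consider $\widetilde\xi:\widetilde U\to\widetilde U^{(\NN)}$. By right exactness, there is $p\in\pi_0\widetilde U(B)$ which maps to $1\in\pi_0\widetilde U(S/J)=S/J$. Its image $p_n\in\pi_0\widetilde U(S/J^n)=S/J^n$ is a unit for each $n\ge1$. Since $\widetilde\xi(p)$ lies in a direct sum, its $i$-th component is zero for some $i$. Naturality for $B\to S/J^{i+1}$ gives $j_ip_{i+1}=0$ in $S/J^{i+1}$. This contradicts the choice of $j_i$.

{\it Step 4.} We show that a discrete $S$-module $h$ with $h=Jh$ is zero. Applied to $h=J^n$, this finishes the proof. Let $G\in\EE$ be the underlying spectrum of $L$. Regard $a\in\pi_0A$ as an endomorphism of the unit. The transformation $a\otimes-$ of $\id_{\KKK_0}$ is linear for right multiplication. So it induces a $\KKK_0$-linear endomorphism $z$ of $\id_\EE$, given by $z_{G'}(x)=G'(a\otimes x)$.

By Yoneda's lemma, $a\otimes-$ and $-\otimes a$ induce the same endomorphism of the underlying spectrum functor $\HOM_\AAA(\uni,-)$. As $L$ is a bimodule functor, it follows that $z_G\simeq a\cdot G$. Now \eqref{central} gives $z_{B\cdot G}\simeq(B\otimes a)\cdot G$. Evaluating at $\uni$, we find $\widetilde G(a\otimes B)\simeq\widetilde G(B\otimes a)$. The endomorphisms $a\otimes B$ and $B\otimes a$ of $B$ are the elements $a\otimes1$ and $1\otimes a$ of $S$. Hence $J$ annihilates $\pi_0\widetilde G(B)$.

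If $h=Jh$, then $\pi_0\widetilde G(h)=\pi_0\widetilde G(B)\otimes_Sh=0$. So $h\cdot G$ is $1$-connective, and therefore so is $h'\cdot G$, where $h'=B\otimes h$ is the product in $\HHH$. Thus $\pi_0\widetilde G(h')=0$. By right exactness this group surjects onto $\pi_0G(\pi_0h'/J\pi_0h')=\pi_0h'/J\pi_0h'$. But $\pi_0h'$ is the bimodule $\pi_0A\otimes_{\pi_0R}h$, whose quotient by $J$ is $h$. Hence $h=0$.
\QED

\section{Main results}
\label{mainsec}

\subsection{}
We now combine the results of Section~\ref{dualsec}.

\begin{Theorem}
\label{mainthm}
Let $f:R\to A$ be a map of connective $\etwo$-rings.
\begin{enumerate}
\item The map $P_f$ is an equivalence for all $\EE\in\Lin(A)$ if and only if \textup{(N)}, \textup{(D)} and \textup{(O)} hold.
\item Its restriction
\[
P_f^\wedge:\Deform^\wedge_\EE(f)\longrightarrow\Map_{\Alg_2(\VVV_A)}\big(\DD_2(f),\HH^\bullet(\EE/A;-)\big)
\]
is an equivalence for all $\EE\in\Lin(A)$ if and only if \textup{(N)} holds.
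\end{enumerate}
\end{Theorem}

\Proof
Propositions~\ref{morita} and~\ref{koszul} identify $P_f^\wedge$ with the restriction of actions from $\HHH$ to $\KKK$. So (2) follows from Propositions~\ref{devissage} and~\ref{converse}. Together with Proposition~\ref{descent}, this gives the sufficiency in (1).

Suppose that $P_f$ is an equivalence for all $\EE$, and let $\DDD\in\Lin(R)$. Then $\DDD$ and $\Psi\Phi(\DDD)$ are deformations of $\DDD_A$ with the same image under $P_f$. They are therefore equivalent, and $\DDD$ is $f$-adic. Proposition~\ref{descent} gives (D) and (O). Finally $P_f^\wedge=P_f$, so (N) holds by (2).
\QED

\begin{Example}
\label{examples}
\begin{enumerate}
\item If $\pi_0f$ is surjective with kernel $I$, then $J=0$, so (N) holds. If moreover $I^n=0$, then (O) is clear, and (D) holds because $\II$ is connective and $\pi_0(\II^{\otimes n})\to\pi_0R$ has image $I^n$. This covers $\mathbb{Z}/p^n\to\mathbb{F}_p$, the map $\sph\to\mathbb{Z}$, and all square-zero extensions by connective modules.
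\item Suppose that $\pi_0R$ is Noetherian and that $\Spec\pi_0A\to\Spec\pi_0R$ is a finite universal homeomorphism. Then all three conditions hold. The ideal $J$ is nil and finitely generated, which gives (N). A nonzero module contains some $\pi_0R/\mathfrak{p}$, and this receives a nonzero map from the finite module $\pi_0A$ of full support. This gives (O). By \cite[Proposition 11.25]{BS}, an $h$-cover of Noetherian rings is descendable. So $\pi_0R$ lies in the thick subcategory generated by complexes of $\pi_0A$-modules, and (D) follows from Remark~\ref{thick}.
\end{enumerate}
\end{Example}

\subsection{Regular bases}
Let $\HH^\bullet(A/R)$ and $\HH^\bullet(\EE/\sph)$ be the endomorphism $\etwo$-rings of the units of $\HHH^-$ and of $\End(\EE)^-$. Both receive a map from $A$.

\begin{Theorem}
\label{regular}
Suppose that \textup{(N)} holds, that $A$ is an ordinary regular Noetherian ring, and that each $\pi_n(A\otimes_RA)$ is a finitely generated left $A$-module. Then passing to endomorphisms of the unit gives an equivalence
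\[
\Deform^\wedge_\EE(f)\simeq\Map_{\Alg_2(\SP)_{A/}}\big(\HH^\bullet(A/R),\HH^\bullet(\EE/\sph)\big).
\]
\end{Theorem}

\Proof
Put $\BBB=\End(\EE)$. By Proposition~\ref{morita} it is enough to prove that
\[
\Map_{\Alg_1(\PR)}(\HHH,\BBB)\simeq\Map_{\Alg_2(\SP)}(\HH^\bullet(A/R),\HH^\bullet(\EE/\sph)),
\]
since we may then take fibers over the given $A$-linear structure.

The ring $S$ is Noetherian and each $\pi_nB$ is finitely generated over it. Let $\HHH_{\textup{fg}}\subset\HHH$ consist of the objects with finitely generated homotopy groups, and let $\HHH_c$ consist of the truncated ones among them. The unit lies in $\HHH_c$. By \eqref{layers} and the regularity of $A$, it generates $\HHH_c$ under finite colimits, retracts and extensions. Hence $\HHH_c^-$ is the monoidal $\infty$-category of perfect $\HH^\bullet(A/R)$-modules, and every exact monoidal functor $\HHH_c^-\to\BBB^-$ sends $\HHH_c$ into $\BBB$. By \cite[4.8.5]{HA}, the right-hand side above is thus the space of right exact monoidal functors $\HHH_c\to\BBB$.

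By Remark~\ref{monoidalrem} and Lemma~\ref{extension}, it remains to compare two kinds of functors to $\BBB$: those on $\HHH^m$ which preserve colimits in each variable, and those on $\HHH_{\textup{fg}}^m$ which are right exact in each variable. Since $\HHH=\Ind(\HHH^\omega)$, the former are exactly the left Kan extensions of functors on $(\HHH^\omega)^m$ which are right exact in each variable. So it suffices to show that each functor $F$ of the second kind is left Kan extended from $(\HHH^\omega)^m$. The cofiber of the map from the Kan extension to $F$ is right exact in each variable and vanishes on $(\HHH^\omega)^m$. For every $n$, each object of $\HHH_{\textup{fg}}$ receives a map with $n$-connective cofiber from a compact object. Hence that cofiber is zero.
\QED

\begin{Example}
\begin{enumerate}
\item Let $R$ be an augmented Artin $\etwo$-algebra over a field $k=A$. All deformations are $f$-adic by Proposition~\ref{descent} and Example~\ref{examples}. With the conventions of \cite{I1}, the ring $\HH^\bullet(k/R)$ is $\DD_2(R)$ \cite[Lemma 3.6]{I1}. The mapping spaces in Theorem~\ref{regular} and in \eqref{iwanari} both classify extensions of the $k$-linear structure of $\EE$ to a $\DD_2(R)$-linear structure. So we recover \eqref{iwanari}.
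\item The theorem applies to any Noetherian local ring and its residue field, for instance to $W(k)\to k$ for a perfect field $k$. It also applies to $\sph\to\mathbb{F}_p$. In these cases it classifies the lifts which satisfy Nakayama's lemma.
\item Let $K'/K$ be a finite purely inseparable extension. The space of {\it all} complete $K$-linear forms of $\EE\in\Lin(K')$ is the space of $\etwo$-maps $\HH^\bullet(K'/K)\to\HH^\bullet(\EE/\sph)$ under $K'$. This is a categorical analogue of the descent theory of Jacobson and Cartier.
\end{enumerate}
\end{Example}

\subsection{Milnor squares}
The next theorem contains the Schlessinger condition for $\Deform_\EE$, which is obtained by taking fibers over $\EE$.

\begin{Theorem}
\label{milnor}
Let $g_i:R_i\to R_{01}$ $(i=0,1)$ be maps of connective $\etwo$-rings, with $\pi_0g_0$ surjective. Put $R=R_0\times_{R_{01}}R_1$. Then base change is an equivalence
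\[
\Lin(R)\longrightarrow\Lin(R_0)\times_{\Lin(R_{01})}\Lin(R_1).
\]
\end{Theorem}

\Proof
The $R$-module $R$ is an extension of $R_1$ by the connective $R_0$-module $\fib(g_0)$. Hence $R\to R_0\times R_1$ satisfies (O), and it satisfies (D) by Remark~\ref{thick}. Our functor is thus conservative, by Propositions~\ref{morita} and~\ref{descent}. Its right adjoint sends $(\DDD_0,\DDD_1,\DDD_{01})$ to $\DDD=\DDD_0\times_{\DDD_{01}}\DDD_1$. It suffices to show that the counit maps $\DDD_{R_i}\to\DDD_i$ are equivalences.

Let $\LLL$ be the complete category of diagrams $X=(X_0,X_1,X_{01})$ with $X_\alpha\in\DDD_\alpha$ and maps $g_0^*X_0\to X_{01}\leftarrow g_1^*X_1$. Put $\delta_iX=\cofib(g_i^*X_i\to X_{01})$. Then $\DDD\subset\LLL$ is the full subcategory where $\delta_0$ and $\delta_1$ vanish. The functors $\delta_i:\LLL\to\DDD_{01}$ have the colimit-preserving right adjoints
\[
\rho_0M=(0,g_{1*}M,M),\qquad\rho_1M=(g_{0*}M,0,M),
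\]
and $\delta_i\rho_i\simeq\id$. The object $\delta_i\rho_{1-i}M$ is the cofiber of the counit $g_i^*g_{i*}M\to M$. After applying $g_{i*}$, this counit has the unit as a section, so
\[
g_{i*}\delta_i\rho_{1-i}M\simeq\Sigma\cofib(g_i)\otimes g_{i*}M.
\]
Hence $\delta_1\rho_0$ raises connectivity by one. As $\pi_0g_0$ is surjective, $\delta_0\rho_1$ raises it by two.

Put $T_iX=\fib(X\to\rho_i\delta_iX)$ and $T=T_1T_0$. Suppose that $X\in\LLL$, and that $\delta_0X$ and $\delta_1X$ are $n$-connective with $n\ge1$. Then $T_0X\in\LLL$, $\delta_0T_0X\simeq0$, and $\delta_1T_0X$ is $n$-connective. Next $TX\in\LLL$, $\delta_1TX\simeq0$, and $\delta_0TX$ is $(n+1)$-connective. The cofiber of $TX\to X$ is $n$-connective. So the tower $(T^mX)_m$ is Cauchy, its limit $T^\infty X$ lies in $\DDD$, and $T^\infty X\to X$ has $1$-connective cofiber. For $Y\in\DDD$ we have $\HOM(Y,\rho_iM)\simeq0$, and therefore
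\[
\HOM(Y,T^\infty X)\simeq\HOM(Y,X).
\]

Let $e_i:\DDD_i\to\LLL$ be extension by zero, which is right adjoint to the projection. Each $\delta_je_iZ$ is $1$-connective. Thus $q_i=T^\infty e_i$ is right adjoint to the projection $p_i:\DDD\to\DDD_i$. It preserves colimits by Lemma~\ref{cauchy}(2). The counit $p_iq_iZ\to Z$ has $1$-connective cofiber. So if $q_iZ\simeq0$, then $Z$ is $1$-connective, and by induction $Z\simeq0$. Hence $q_i$ is conservative.

By the Barr--Beck theorem \cite[4.7.3.16]{HA}, it remains to show that the map of monads $R_i\otimes X\to q_ip_iX$ is an equivalence for each $X\in\DDD$. Write $\RRR_\alpha=\LMod_{R_\alpha}^{\le0}$. The object $X$ determines compatible linear functors $\RRR_\alpha\to\DDD_\alpha$ which send the units to $X$. They commute with $g_i^*$ and $g_{i*}$, hence with $T^\infty$ and $q_i$. We may therefore assume that $\DDD_\alpha=\RRR_\alpha$.

In that case the claim holds because $\RRR\to\DDD$ is an equivalence \cite[Section 16.2]{SAG}. We recall the reason. The right adjoint sends $X$ to the fiber product of spectra $X_0\times_{X_{01}}X_1$, which is connective since $\pi_0X_0\to\pi_0X_{01}$ is onto. The unit is an equivalence. If the fiber product vanishes, then $\pi_0X_1=0$, hence $\pi_0X_{01}=0$, and hence $\pi_0X_0=0$ because $X_0\oplus X_1\simeq X_{01}$. By induction $X\simeq0$, so the right adjoint is conservative.
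\QED

\subsection{Obstruction theory}
Let $M$ be a connective $\etwo$-$A$-module, and let $s:A\to A\oplus M$ be the trivial square-zero extension. We write $M$ also for the object $\cofib(\id\to s_*s^*)$ of $\ZZZ$. This assignment commutes with shifts, as one checks on underlying modules, and it sends $A$ to the unit. A square-zero extension $f:R\to A$ by $M$ is a fiber product $R=A\times_{A\oplus M[1]}A$ of a section $d$ and the zero section \cite[7.4.1]{HA}.

\begin{Theorem}
\label{obstruction}
Let $f:R\to A$ be a square-zero extension by a connective $M$, and let $\EE\in\Lin(A)$. There is a class $\textup{Obs}(\EE,f)\in\HH^3(\EE/A;M)$ which vanishes if and only if $\Deform_\EE(f)$ is nonempty. The choice of a deformation determines an equivalence
\[
\Deform_\EE(f)\simeq\Omega^{\infty-2}\HH^\bullet(\EE/A;M).
\]
\end{Theorem}

\Proof
Let $F(M)=\Deform_\EE(A\oplus M\to A)$, pointed by the trivial deformation $\EE'=\EE_{A\oplus M}$. Theorem~\ref{milnor} gives $F(M)\simeq\Omega F(M[1])$.

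The space $\Omega^2F(M)$ consists of the linear automorphisms of $\id_{\EE'}$ which lift the identity of $\id_\EE$. The functor $\EE'\to\EE$ is conservative by Nakayama's lemma (Proposition~\ref{descent} and Lemma~\ref{adicprop}), so we may replace automorphisms by endomorphisms. By adjunction, the linear endomorphisms of $\id_{\EE'}$ form the spectrum
\[
\HOM_{\Fun_\AAA(\EE,\EE)}(\id,s_*s^*)\simeq\HH^\bullet(\EE/A)\oplus\HH^\bullet(\EE/A;M).
\]
Hence $F(M)\simeq\Omega^2F(M[2])\simeq\Omega^{\infty-2}\HH^\bullet(\EE/A;M)$.

Define $\textup{Obs}(\EE,f)\in\pi_0F(M[1])=\HH^3(\EE/A;M)$ to be the class of the base change of $\EE$ along $d$. By Theorem~\ref{milnor}, $\Deform_\EE(f)$ is the space of paths in $F(M[1])$ from this point to the base point. Both assertions follow.
\QED

\begin{Example}
Let $k$ be a perfect field of characteristic $p$. A complete $k$-linear $\EE$ has a class in $\HH^3(\EE/k)$ which vanishes exactly when $\EE$ has a complete lift to $W_2(k)$. If it vanishes, the isomorphism classes of lifts form a torsor under $\HH^2(\EE/k)$.
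\end{Example}

\end{document}
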